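\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\A{\mathcal A}
\def\L{\mathcal L}
\def\H{\mathcal H}
\def\m{\mathfrak m}

\begin{document}

\title{Substitutions with non-singular incidence matrix:\\ conjugation, mirror images and palindromicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the class $P$ conjecture of Hof, Knill and Simon, over any alphabet, for all primitive substitutions whose incidence matrix has non-zero determinant and for all primitive substitutions of constant length. In the first case the substitution itself is conjugate to a morphism of class $P$, unless the letters of its language alternate between two subalphabets. The main tool is a rigidity theorem: an aperiodic primitive substitution with non-singular matrix is determined, up to a suitable conjugation, by its matrix and its language.
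\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Hof, Knill and Simon~\cite{HKS} used palindromes to produce Schr\"odinger operators with singular continuous spectrum. Their source of palindromes was the class $P$ of substitutions of the form $a\mapsto pq_a$, where $p$ and all the $q_a$ are palindromes. They asked whether this is the only way in which a primitive substitution can generate infinitely many palindromes. The expected positive answer is called the HKS conjecture, or the class $P$ conjecture.

The periodic case was settled by Allouche, Baake, Cassaigne and Damanik~\cite{ABCD}. Tan~\cite{Tan} showed that if a primitive binary substitution is palindromic, then its square is conjugate to a morphism of class $P$. Labb\'e~\cite{Labbe} found a palindromic fixed point on three letters which is fixed by no non-trivial conjugate of a morphism of class $P$. Harju, Vesti and Zamboni~\cite{HVZ} pointed out that the original question concerns languages rather than individual fixed points, and proved a variant with two morphisms for words of finite defect. The conjecture therefore takes the following form~\cite[Version~2]{LP}: \emph{a palindromic language of a primitive substitution is also the language of a primitive morphism of class $P$.} Labb\'e and Pelantov\'a~\cite{LP} proved it for marked substitutions. Mas\'akov\'a, Pelantov\'a and Starosta~\cite{MPS} proved it for substitutions fixing a word which codes a non-degenerate symmetric exchange of three intervals. The first proof relies on a description of bispecial factors, the second on the geometry of induced maps.

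In this paper we prove the conjecture for every primitive substitution $\varphi$ whose incidence matrix is non-singular (Theorem~\ref{t:hks}). It is enough to assume that the language is closed under reversal. Moreover, $\varphi$ itself, and not merely a power of it, is then conjugate to a morphism of class $P$, with one exception: the letters may alternate between two subalphabets. This is what happens in Labb\'e's example. The theorem covers all substitutions with irreducible characteristic polynomial, all invertible substitutions, and all substitutions generating a dendric language. In particular, the result of~\cite{MPS} holds for any number of intervals, and without passing to the square.

We also prove the conjecture for all substitutions of constant length, singular or not (Theorem~\ref{t:uniform}). For an arbitrary aperiodic primitive substitution we show that the language is closed under reversal if and only if some power of the substitution and its mirror image differ by a constant shift on the associated subshift (Corollary~\ref{c:general}). The theorem on marked substitutions follows from this in a few lines. We do not prove the conjecture for the remaining singular substitutions.

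The proofs use no description of the language. A substitution and its mirror image have the same matrix, so we ask when two substitutions with the same matrix have the same language. For a non-singular matrix, Theorem~\ref{t:rigid} says that they must be conjugate along a certain graph. For Sturmian morphisms this goes back to S\'e\'ebold~\cite{Seebold}; a related result on morphisms fixing a given dendric word is in~\cite{BDDLP}. Our proof has three steps. The first is a counting argument based on recognizability. Arguments of this kind are due to Durand~\cite{Durand} and to Salo and T\"orm\"a~\cite{ST}, and the outcome is close to the description of the mapping class group of a substitution in~\cite{SY}. The second step turns binomial coefficients of words into coboundaries, in the spirit of Host~\cite{Host}. The third step removes the power. It uses the Magnus expansion and the fact that a unipotent operator of finite order is trivial, an idea familiar from automorphisms of free groups~\cite{BT}.

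The text is organized as follows. Section~\ref{sec:prelim} fixes the notation. The first two steps are carried out in Sections~\ref{sec:preserve} and~\ref{sec:junctions}, and the rigidity theorem is proved in Section~\ref{sec:rigid}. Section~\ref{sec:reversal} constructs morphisms of class $P$ from the conjugation of a morphism with its mirror image. The results on the HKS conjecture and their consequences are collected in Section~\ref{sec:appl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Lothaire} for words and to~\cite{Queffelec} for substitutions. Let $\A$ be a finite alphabet. The length of $w\in\A^*$ is $|w|$, the number of occurrences of a letter $a$ in $w$ is $|w|_a$, and the \textit{mirror image} of $w$ is $\overline{w}$. A set of words is \textit{palindromic} if it contains infinitely many words with $w=\overline{w}$. Words of the form $uv$ and $vu$ are \textit{conjugate}. Two words $y,z$ are conjugate whenever $yw=wz$ for some word $w$.

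All morphisms are non-erasing and map $\A^*$ to $\A^*$. The \textit{incidence matrix} of a morphism $\varphi$ has entries $(M_\varphi)_{ab}=|\varphi(a)|_b$. If a power of $M_\varphi$ is positive, we call $\varphi$ a \textit{primitive substitution}. Its \textit{language} $\L(\varphi)$ consists of the factors of the words $\varphi^n(a)$. Its \textit{subshift} $X_\varphi$ consists of the words $x\in\A^\Z$ whose factors all lie in $\L(\varphi)$. The shift is denoted by $S$.

We say that $\varphi$ is \textit{aperiodic} if $X_\varphi$ is infinite. In that case $X_\varphi$ is minimal and has no periodic point, and every word of $\L(\varphi)$ occurs in all sufficiently long words of $\L(\varphi)$. There are also constants $\lambda>1$ and $K\geq1$ such that
\begin{equation}\label{eq:growth}
K^{-1}\lambda^n\leq|\varphi^n(a)|\leq K\lambda^n\qquad\text{for all } a\in\A,\ n\geq0 .
\end{equation}

A morphism $\pi$ acts continuously on $\A^\Z$, the word $\pi(x_0)$ being placed so that it starts at position $0$. Thus
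\begin{equation}\label{eq:shift}
\pi(Sx)=S^{|\pi(x_0)|}\pi(x).
\end{equation}
We say that $\pi$ \textit{preserves} a subshift $X$ if $\pi(X)\subset X$.

\begin{lemma}\label{l:language}
Let $\varphi$ be an aperiodic primitive substitution. If $\psi$ preserves $X_\varphi$ and $|\psi^n(a)|\to\infty$ for every letter $a$, then $\psi$ is primitive and $\L(\psi)=\L(\varphi)$.
\end{lemma}

\begin{proof}
All the words $\psi^n(a)$ lie in $\L(\varphi)$. For large $n$ they contain any prescribed word of $\L(\varphi)$.
\end{proof}

The \textit{mirror image} of a morphism $\varphi$ is given by $\overline{\varphi}(a)=\overline{\varphi(a)}$. It has the same matrix as $\varphi$, and $\overline{\varphi^k}=\overline{\varphi}^{\,k}$. The language $\L(\overline{\varphi})$ consists of the mirror images of the words of $\L(\varphi)$. Hence $\L(\varphi)$ is closed under reversal if and only if $\L(\overline\varphi)=\L(\varphi)$.

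Morphisms $\pi$ and $\pi'$ are \textit{conjugate} if, possibly after exchanging them, there is a word $w$ with $\pi(a)w=w\pi'(a)$ for all letters $a$. This is an equivalence relation~\cite{HVZ}. Conjugate morphisms have the same matrix, and $\pi'(x)$ is a shift of $\pi(x)$ for every $x\in\A^\Z$. By Lemma~\ref{l:language}, conjugate aperiodic primitive substitutions have the same language.

\begin{definition}
A morphism $\psi$ is of \textit{class $P$} if there are palindromes $p$ and $q_a$, possibly empty, such that $\psi(a)=pq_a$ for all $a\in\A$. A morphism is of \textit{class $P'$} if it is conjugate to a morphism of class $P$.
\end{definition}

We shall need the recognizability theorem of Moss\'e. The formulation below can be found in~\cite{BSTY}.

\begin{theorem}[\cite{Mosse1,Mosse2}]\label{t:mosse}
Let $\varphi$ be an aperiodic primitive substitution. Every $y\in X_\varphi$ can be written in exactly one way as $y=S^j\varphi(x)$ with $x\in X_\varphi$ and $0\leq j<|\varphi(x_0)|$.
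\end{theorem}

The sets of points $y$ with given $x_0$ and $j$ are closed and form a finite partition of $X_\varphi$. So the pair $(x_0,j)$ is a locally constant function of $y$.

\medskip
\noindent{\bf Convention:} From now on, $\varphi$ is an aperiodic primitive substitution, and we write $M=M_\varphi$, $\L=\L(\varphi)$ and $X=X_\varphi$. The periodic case of the HKS conjecture is covered by~\cite{ABCD}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Morphisms preserving a substitutive subshift}\label{sec:preserve}

In this section the matrix $M$ may be singular. We show that, up to a shift, only boundedly many morphisms with matrix $M^n$ preserve $X$.

\begin{definition}
Let $\pi$ and $\pi'$ preserve $X$ and have the same incidence matrix. We write $\pi\approx\pi'$ if there is an integer $t$ such that $\pi'(x)=S^t\pi(x)$ for all $x\in X$.
\end{definition}

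\begin{remark}\label{r:onepoint}
It is enough to check the equality $\pi'(x)=S^t\pi(x)$ at one point of $X$. Indeed, the set of points where it holds is closed. It is shift invariant by~\eqref{eq:shift}, since $|\pi(a)|=|\pi'(a)|$ for all $a$. By minimality it is empty or equal to $X$. In particular, $\pi\approx\pi'$ implies $\pi^k\approx\pi'^{\,k}$ for all $k\geq1$.
\end{remark}

Theorem~\ref{t:mosse} applied to $\varphi^n$ writes every $y\in X$ uniquely as a shifted concatenation of words $\varphi^n(z_i)$ with $z\in X$. We call these occurrences the \textit{$n$-blocks} of $y$, and $z_i$ the \textit{label} of the block.

\begin{lemma}\label{l:radius}
There is a constant $C$ such that, for every $n\geq1$ and $y\in X$, the label and the starting position of the $n$-block containing position $0$ are determined by the letters $y_i$ with $|i|\leq C\lambda^n$.
\end{lemma}

\begin{proof}
Let $R_1$ be an integer radius which suffices for $n=1$. Suppose that $R_n$ suffices for $n$, and put $R_{n+1}=R_n+R_1K\lambda^n$. Write $y=S^j\varphi^n(z)$ as in Theorem~\ref{t:mosse}. The letters $y_i$ with $|i|\leq R_{n+1}$ determine the $n$-block containing $0$ and, by~\eqref{eq:growth}, the $R_1$ blocks on each side of it. So they determine $j$ and $z_{-R_1}\cdots z_{R_1}$, and hence the $1$-block of $z$ containing $0$. The image of that block under $\varphi^n$ is the $(n+1)$-block of $y$ containing $0$. Thus $R_{n+1}$ suffices for $n+1$. Since $\lambda>1$, we have $R_n=O(\lambda^n)$.
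\end{proof}

\begin{proposition}\label{p:finite}
There is a number $N$ such that, for every $n\geq1$, the morphisms which preserve $X$ and have incidence matrix $M^n$ form at most $N$ classes of the relation $\approx$.
\end{proposition}

\begin{proof}
Let $\pi$ be such a morphism. For $x\in X$, consider the $n$-blocks of $\pi(x)$ which start at one of the positions $0,\dots,|\pi(x_0)|-1$. Let $F_\pi(x)$ be the word, possibly empty, formed by their labels from left to right.

The lengths $|\pi(a)|=|\varphi^n(a)|$ satisfy~\eqref{eq:growth}, so $|F_\pi(x)|\leq K^2+1$. By Lemma~\ref{l:radius}, the word $F_\pi(x)$ is determined by the letters of $\pi(x)$ within distance $(C+K)\lambda^n$ of the origin. Hence it is determined by $x_{-r}\cdots x_r$, where $r$ depends neither on $n$ nor on $\pi$. There are only finitely many maps $X\to\A^*$ with these two properties. Let $N$ be their number.

Suppose that $\pi$ and $\pi'$ have matrix $M^n$ and that $F_\pi=F_{\pi'}$. For $x\in X$, the word
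\[
z=\cdots F_\pi(S^{-1}x)\,F_\pi(x)\,F_\pi(Sx)\cdots
\]
lists the labels of all $n$-blocks of $\pi(x)$, and also those of $\pi'(x)$. So both $\pi(x)$ and $\pi'(x)$ are shifts of $\varphi^n(z)$. By Remark~\ref{r:onepoint}, $\pi\approx\pi'$.
\end{proof}

\begin{theorem}\label{t:power}
Let $\psi$ be a morphism with incidence matrix $M$. Then $\L(\psi)=\L$ if and only if there are $k\geq1$ and $t\in\Z$ such that $\psi^k(x)=S^t\varphi^k(x)$ for all $x\in X$.
\end{theorem}

\begin{proof}
The condition is sufficient by Lemma~\ref{l:language}. Conversely, let $\L(\psi)=\L$. The $N+1$ morphisms $\varphi^{N-i}\psi^i$, $0\leq i\leq N$, preserve $X$ and have matrix $M^N$. Hence $\varphi^{N-i}\psi^i\approx\varphi^{N-j}\psi^j$ for some $i<j$. Put $k=j-i$ and take $y\in\psi^i(X)$. The points $\varphi^k(y)$ and $\psi^k(y)$ of $X$ are mapped by $\varphi^{N-j}$ into the same orbit. By the uniqueness in Theorem~\ref{t:mosse}, they lie in the same orbit themselves. Remark~\ref{r:onepoint} gives $\varphi^k\approx\psi^k$.
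\end{proof}

Taking $\psi=\overline\varphi$, we obtain a statement valid for every aperiodic primitive substitution.

\begin{corollary}\label{c:general}
The language $\L$ is closed under reversal if and only if there are $k\geq1$ and $t\in\Z$ such that $\overline{\varphi}^{\,k}(x)=S^t\varphi^k(x)$ for all $x\in X$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Junctions, coboundaries and conjugation}\label{sec:junctions}

Suppose that $\pi\approx\pi'$. After possibly exchanging the two morphisms, we have $\pi'(x)=S^t\pi(x)$ with $t\geq0$. Let $w(x)$ be the prefix of length $t$ of $\pi(x_0x_1\cdots)$. Then $w:X\to\A^t$ is locally constant and
\begin{equation}\label{eq:cocycle}
\pi(x_0)\,w(Sx)=w(x)\,\pi'(x_0)\qquad\text{for all }x\in X,
\end{equation}
because both sides are the prefix of length $|\pi(x_0)|+t$ of $\pi(x_0x_1\cdots)$. If $w$ is constant, then $\pi$ and $\pi'$ are conjugate. A priori, however, $w(x)$ depends on a long factor of $x$. The aim of this section is to show that it does not when $M$ is non-singular.

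\begin{definition}
Take two symbols $a^-$ and $a^+$ for each letter $a$, and identify $a^+$ with $b^-$ whenever $ab\in\L$. The resulting equivalence classes are the vertices of the \textit{junction graph} $\Gamma$ of $\L$. Its edges are the letters: $a$ leads from the class $\iota(a)$ of $a^-$ to the class $\tau(a)$ of $a^+$.
\end{definition}

Every word of $\L$ is a path in $\Gamma$. A non-empty word, in $\L$ or not, is called \textit{closed} if it is a closed path in $\Gamma$. For $x\in X$ we put $\kappa(x)=\iota(x_0)=\tau(x_{-1})$. A function on $X$ is a \textit{vertex function} if it depends only on $\kappa(x)$. By the definition of $\Gamma$, this holds if and only if the function can be expressed in terms of $x_0$ alone and also in terms of $x_{-1}$ alone.

\begin{remark}\label{r:closed}
If $\pi$ preserves $X$, then $x\mapsto\kappa(\pi(x))$ is a vertex function, say $\hat\pi(\kappa(x))$. The word $\pi(a)$ is a path from $\hat\pi(\iota(a))$ to $\hat\pi(\tau(a))$. Consequently $\pi$ maps closed words to closed words.
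\end{remark}

\begin{definition}\label{d:gamma}
Morphisms $\pi$ and $\pi'$ are \textit{$\Gamma$-conjugate} if, possibly after exchanging them, there are words $w_\nu$ of a common length, indexed by the vertices $\nu$ of $\Gamma$, such that
\[
\pi(a)\,w_{\tau(a)}=w_{\iota(a)}\,\pi'(a)\qquad\text{for all }a\in\A .
\]
\end{definition}

If $\Gamma$ has one vertex, this is the usual conjugation. In general, the relation extends from letters to all paths in $\Gamma$. Therefore $\pi'(x)$ is a shift of $\pi(x)$ for $x\in X$, and the words $\pi(r)$ and $\pi'(r)$ are conjugate for every closed word $r$.

Let $\H$ be the vector space of locally constant functions $h:X\to\R$ for which there is $c\in\R^{\A}$ with
\begin{equation}\label{eq:cob}
h(Sx)-h(x)=c(x_0)\qquad\text{for all }x\in X .
\end{equation}

\begin{lemma}\label{l:cob}
If $\det M\neq0$, then every $h\in\H$ is a vertex function.
\end{lemma}

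\begin{proof}
By minimality, $c=0$ only if $h$ is constant. Hence $\H$ has finite dimension, and there is $r$ such that all $h\in\H$ depend only on $x_{-r}\cdots x_{r-1}$.

If $h$ satisfies~\eqref{eq:cob}, then by~\eqref{eq:shift} the function $h\circ\varphi$ satisfies~\eqref{eq:cob} with $Mc$ in place of $c$. If $h\circ\varphi=0$, then $Mc=0$, so $c=0$, so $h$ is constant and therefore zero. The linear map $h\mapsto h\circ\varphi$ is thus injective on $\H$, and hence bijective.

Choose $n$ with $|\varphi^n(a)|\geq2r$ for all $a$. Every element of $\H$ has the form $h\circ\varphi^n$ with $h\in\H$. For $y=\varphi^n(x)$ we have
\[
h(y)=h(S^ry)-\sum_{0\leq i<r}c(y_i)=h(S^{-r}y)+\sum_{-r\leq i<0}c(y_i).
\]
The middle expression depends only on $y_0\cdots y_{2r-1}$, hence only on $x_0$. The last one depends only on $y_{-2r}\cdots y_{-1}$, hence only on $x_{-1}$.
\end{proof}

Let $\binom uv$ denote the number of occurrences of $v$ as a scattered subword of $u$. We use the rule $\binom{uu'}{v}=\sum_{v=v_1v_2}\binom{u}{v_1}\binom{u'}{v_2}$, see~\cite[Chapter~6]{Lothaire}.

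\begin{proposition}\label{p:binomial}
Let $\det M\neq0$. If $\pi\approx\pi'$, then $\pi$ and $\pi'$ are $\Gamma$-conjugate.
\end{proposition}

\begin{proof}
We have to show that the function $w$ in~\eqref{eq:cocycle} is a vertex function. For $v\in\A^*$ put $h_v(x)=\binom{w(x)}{v}$. We prove by induction on $|v|$ that $h_v$ is a vertex function. For the empty word, $h_v=1$. For non-empty $v$, counting $v$ on both sides of~\eqref{eq:cocycle} gives
\[
h_v(Sx)-h_v(x)=
\sum_{\substack{v=v_1v_2\\ |v_1|<|v|}}h_{v_1}(x)\binom{\pi'(x_0)}{v_2}
-\sum_{\substack{v=v_1v_2\\ |v_2|<|v|}}\binom{\pi(x_0)}{v_1}h_{v_2}(Sx).
\]
By the induction hypothesis, $h_{v_1}(x)$ depends only on $\iota(x_0)$ and $h_{v_2}(Sx)$ only on $\tau(x_0)$. So the right-hand side depends only on $x_0$. This means that $h_v\in\H$, and Lemma~\ref{l:cob} completes the induction.

For $|v|=t$, the function $h_v$ is the indicator of the set $\{x\colon w(x)=v\}$. Hence $w$ is a vertex function.
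\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Substitutions with the same matrix and the same language}\label{sec:rigid}

Theorem~\ref{t:power} and Proposition~\ref{p:binomial} already give a conjugation between powers. We now show that no power is needed.

\begin{theorem}\label{t:rigid}
Let $\varphi$ be an aperiodic primitive substitution with $\det M_\varphi\neq0$, and let $\psi$ be a morphism with $M_\psi=M_\varphi$. Then $\L(\psi)=\L(\varphi)$ if and only if $\varphi$ and $\psi$ are $\Gamma$-conjugate.
\end{theorem}

The proof is split into two lemmas.

\begin{lemma}\label{l:unipotent}
Let $\det M\neq0$, $M_\psi=M$ and $\L(\psi)=\L$. Then the words $\varphi(r)$ and $\psi(r)$ are conjugate for every closed word $r$.
\end{lemma}

\begin{proof}
Let $\mathbb A$ be the algebra of finite $\Q$-linear combinations of words. It is the free associative algebra on the elements $Y_a=a-1$, $a\in\A$, and we grade it by the degree in these elements. Let $\m^d$ be the span of the monomials in the $Y_a$ of degree at least $d$. Let $\mathbb K$ be the linear span of all commutators $fg-gf$ with $f,g\in\mathbb A$.

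The space $\mathbb K$ is spanned by commutators of monomials in the $Y_a$, so it is a graded subspace. It is also spanned by commutators of words. Therefore the difference of two words lies in $\mathbb K$ if and only if the words are conjugate.

A morphism $\pi$ extends to an endomorphism of $\mathbb A$, which maps $\mathbb K$ into itself and satisfies
\[
\pi(Y_a)\equiv\sum_{b\in\A}(M_\pi)_{ab}\,Y_b\pmod{\m^2}.
\]
So $\pi$ preserves each $\m^j$ and acts on $\m^j/\m^{j+1}$ by the $j$-th tensor power of its incidence matrix. These actions are invertible and equal for $\varphi$ and $\psi$. Fix $d\geq1$. It follows that $\varphi$ and $\psi$ induce invertible operators on the finite-dimensional space $\mathbb A/\m^d$, and that their quotient is unipotent.

Let $W$ be the subspace of $\mathbb A/(\m^d+\mathbb K)$ spanned by the closed words. By Remark~\ref{r:closed}, $\varphi$ and $\psi$ induce operators $\Phi$ and $\Psi$ on $W$. Invertibility and unipotence pass to invariant subspaces and quotients in finite dimension. Hence $\Phi$ and $\Psi$ are invertible and $U=\Psi\Phi^{-1}$ is unipotent.

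Let $\Sigma_n$ be the set of operators on $W$ which are products of $n$ factors from $\{\Phi,\Psi\}$. They are induced by morphisms which preserve $X$ and have matrix $M^n$. Two such morphisms related by $\approx$ are $\Gamma$-conjugate by Proposition~\ref{p:binomial}. They map every closed word to conjugate words, and so induce the same operator on $W$. Proposition~\ref{p:finite} now gives $\#\Sigma_n\leq N$ for all $n$.

Since $\Sigma_{n+1}=\Sigma_n\Phi\cup\Sigma_n\Psi$, the numbers $\#\Sigma_n$ are non-decreasing, and so eventually constant. For large $n$ we thus have $\Sigma_n\Phi=\Sigma_{n+1}=\Sigma_n\Psi$, that is, $\Sigma_nU=\Sigma_n$. As $\Sigma_n$ is a finite non-empty set of invertible operators, $U$ has finite order. A unipotent operator of finite order over $\Q$ is the identity. Hence $\Phi=\Psi$.

We have shown that $\varphi(r)-\psi(r)\in\m^d+\mathbb K$ for every closed word $r$ and every $d$. Take $d>|\varphi(r)|$. The element $\varphi(r)-\psi(r)$ has degree less than $d$ and $\mathbb K$ is graded, so this element lies in $\mathbb K$.
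\end{proof}

When all words are closed, the next lemma is related to the results on common witnesses of conjugacy in~\cite{AMS}. We give a direct proof.

\begin{lemma}\label{l:witness}
Let $\pi$ and $\pi'$ preserve $X$ and have the same incidence matrix. If the words $\pi(r)$ and $\pi'(r)$ are conjugate for every closed word $r$, then $\pi\approx\pi'$.
\end{lemma}

\begin{proof}
Fix $x\in X$. For each of the infinitely many $m>0$ with $x_m=x_0$, the word $x_0\cdots x_{m-1}$ is a closed path based at $\kappa(x)$. Fix one such word $e$ and put $p=|\pi(e)|$. Since $X$ has no periodic point, there is $\ell>p$ such that no word of $\L$ of length $\ell$ has period $p$.

Let $s=x_0\cdots x_{m-1}$ be another such word, with $n=|\pi(s)|\geq\ell$. Choose $j$ with $jp>n+2p$. The word $r=se^j$ is closed. Write $\pi(r)$ and $\pi'(r)$ on the circle $\Z/(n+jp)\Z$, starting at position $0$. By assumption, the two circular words differ by a rotation.

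In either circular word, call a position $i$ a \textit{break} if the letters at $i$ and $i+p$ differ. All breaks lie in the arc $[-p,n)$, because the image of $e^j$ has period $p$. There is a break in $[0,\ell-p)$, because the image of $s$ belongs to $\L$. The first break in the arc $[-p,n)$ is preceded by at least $jp-p>n+p$ consecutive positions which are not breaks, and no other break has this property. The rotation therefore maps the first break of one word to the first break of the other. It is thus a rotation by an integer $t$ with $|t|<\ell$, and
\[
\pi'(x)_i=\pi(x)_{i+t}\qquad\text{for }\ \ell\leq i<n-\ell .
\]

The same $t$ occurs for infinitely many $m$, so this equality holds for all $i\geq\ell$. By~\eqref{eq:shift}, any accumulation point $y$ of the sequence $(S^mx)_{m\geq0}$ satisfies $\pi'(y)=S^t\pi(y)$. We conclude by Remark~\ref{r:onepoint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
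If $\varphi$ and $\psi$ are $\Gamma$-conjugate, then $\psi$ preserves $X$, and $\L(\psi)=\L$ by Lemma~\ref{l:language}. Conversely, let $\L(\psi)=\L$. Lemmas~\ref{l:unipotent} and~\ref{l:witness} give $\varphi\approx\psi$, and Proposition~\ref{p:binomial} gives the $\Gamma$-conjugation.
\end{proof}

\begin{example}\label{ex:TM}
The assumption on the determinant cannot be omitted. The Thue--Morse substitution $0\mapsto01$, $1\mapsto10$ and its mirror image have the same matrix and the same language, and the junction graph has one vertex. The two substitutions are not conjugate, although their squares are equal.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Languages closed under reversal}\label{sec:reversal}

Closure under reversal leaves only two possibilities for the junction graph. We say that $\L$ is \textit{alternating} if there is a partition $\A=\A_0\cup\A_1$ such that every word of length two in $\L$ has one letter in $\A_0$ and the other in $\A_1$. For instance, a language containing the square of a letter is not alternating.

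\begin{lemma}\label{l:two}
Let $\L$ be closed under reversal. If $\L$ is not alternating, then $\Gamma$ has one vertex. If $\L$ is alternating, then $\Gamma$ has two vertices $0$ and $1$, and the letters of $\A_i$ lead from $i$ to $1-i$.
\end{lemma}

\begin{proof}
If $abc\in\L$, then $ba\in\L$ and $bc\in\L$, so $\iota(a)=\tau(b)=\iota(c)$. Hence $\kappa(S^2x)=\kappa(x)$ for all $x\in X$. Every letter occurs in $x$, so the only vertices are $\kappa(x)$ and $\kappa(Sx)$. If they are distinct, then sorting the letters by their initial vertex shows that $\L$ is alternating. Conversely, if $\L$ is alternating, then the index $i$ with $x_0\in\A_i$ is a non-constant vertex function.
\end{proof}

Part (a) of the next proposition is known, see~\cite[Proposition~10.2]{MPS} and~\cite{LP,Tan}. We include it since the two parts share their proof.

\begin{proposition}\label{p:classP}
Let $\L$ be closed under reversal. Let $\sigma$ preserve $X$ and be $\Gamma$-conjugate to $\overline\sigma$.
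\begin{enumerate}[(a)]
\item If $\L$ is not alternating, then $\sigma$ is of class $P'$.
\item If $\L$ is alternating and $|\sigma(a)|\geq3$ for all $a$, then $\L$ is the language of a primitive substitution which maps every letter to a palindrome.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $\sigma$ and $\overline\sigma$ preserve $X$. After possibly exchanging them, we have
\begin{equation}\label{eq:mirror}
\sigma(a)\,w_{\tau(a)}=w_{\iota(a)}\,\overline{\sigma}(a)\qquad\text{for all }a\in\A,
\end{equation}
with words $w_\nu$ of a common length $t$. Iterating~\eqref{eq:mirror} shows that $w_{\kappa(x)}$ is the prefix of length $t$ of $\sigma(x_0x_1\cdots)$. So~\eqref{eq:mirror} has only one solution of length $t$.

By Lemma~\ref{l:two}, there is an involution $\nu\mapsto\nu^*$ of the vertices with $\tau(a)=\iota(a)^*$ for all $a$. Reversing~\eqref{eq:mirror}, we see that the words $\overline{w_{\nu^*}}$ form a solution as well. Hence $w_\nu=\overline{w_{\nu^*}}$, and both sides of~\eqref{eq:mirror} are palindromes.

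(a) There is a single word $w$, and it is a palindrome. Write $w=vp\overline v$ with $|p|\leq1$. The palindrome $\sigma(a)w$ begins and ends with $w$ and is longer than $w$. It can therefore be written as $v\,pq_ap\,\overline v$ with a palindrome $q_a$. Put $\psi(a)=pq_a$. Then $\sigma(a)v=v\psi(a)$ and $\psi(a)p\overline v=p\overline v\,\overline\sigma(a)$. So both $\sigma$ and $\overline\sigma$ are conjugate to the morphism $\psi$ of class $P$.

(b) Write $w_0=v_0\overline{v_1}$ with $|v_0|=\lfloor t/2\rfloor$ and $|v_1|=\lceil t/2\rceil$. Then $w_1=v_1\overline{v_0}$. For $a\in\A_i$, the palindrome $\sigma(a)v_{1-i}\overline{v_i}$ has length at least $t+3\geq2|v_i|+2$. So it equals $v_i\psi(a)\overline{v_i}$, where $\psi(a)$ is a palindrome of length at least two. This defines a morphism $\psi$ with
\[
\sigma(a)\,v_{1-i}=v_i\,\psi(a)\qquad\text{for }a\in\A_i .
\]
The letters of any $x\in X$ alternate between $\A_0$ and $\A_1$, so $\psi(x)$ is a shift of $\sigma(x)$. Thus $\psi$ preserves $X$, and $|\psi^n(a)|\geq2^n$. Lemma~\ref{l:language} finishes the proof.
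\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}\label{sec:appl}

\subsection{The class $P$ conjecture}

We can now prove the main theorem.

\begin{theorem}\label{t:hks}
Let $\varphi$ be an aperiodic primitive substitution with $\det M_\varphi\neq0$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\L(\varphi)$ is palindromic;
\item $\L(\varphi)$ is closed under reversal;
\item $\L(\varphi)=\L(\psi)$ for a primitive substitution $\psi$ of class $P$.
\end{enumerate}
If $\L(\varphi)$ is not alternating, they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item $\varphi$ is of class $P'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Three implications are standard and do not involve the determinant. First, (iv) implies (iii), since conjugation does not change the language. Second, (iii) implies (i)~\cite{HKS}: if $\psi(a)=pq_a$ and $u\in\L$ is a palindrome, then $\psi(u)p$ is a palindrome in $\L$, and we iterate this starting from a letter. Third, (i) implies (ii), since every word of $\L$ occurs in a long palindrome of $\L$.

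Assume (ii). Then $\overline\varphi$ has the same matrix and the same language as $\varphi$. By Theorem~\ref{t:rigid}, $\varphi$ and $\overline\varphi$ are $\Gamma$-conjugate. If $\L$ is not alternating, Proposition~\ref{p:classP}(a) gives (iv).

If $\L$ is alternating, choose $k$ with $|\varphi^k(a)|\geq3$ for all $a$. We have $\varphi\approx\overline\varphi$, and so $\varphi^k\approx\overline\varphi^{\,k}$ by Remark~\ref{r:onepoint}. These powers are $\Gamma$-conjugate by Proposition~\ref{p:binomial}, and Proposition~\ref{p:classP}(b) gives (iii).
\end{proof}

Recall that for general uniformly recurrent words, closure under reversal does not imply palindromicity~\cite{BBCF}.

\begin{example}
Consider Labb\'e's substitution, in the form given in~\cite{MPS},
\[
\varphi:\quad A\mapsto ABA,\quad B\mapsto C,\quad C\mapsto BAC .
\]
Its determinant is $-1$ and it is not of class $P'$. Its language is alternating, with $\A_0=\{A\}$ and $\A_1=\{B,C\}$. So the exception in Theorem~\ref{t:hks} is necessary. In agreement with Theorem~\ref{t:rigid}, relation~\eqref{eq:mirror} holds for $\sigma=\overline\varphi$ with $w_0=ABAC$ and $w_1=CABA$. The construction of Proposition~\ref{p:classP}(b), applied to $\sigma^2$, yields $v_0=ABACABA$, $v_1=CABABAC$ and
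\[
\psi:\quad A\mapsto CABABAC,\quad B\mapsto ABA,\quad C\mapsto ABACABA .
\]
This substitution is of class $P$ and has the same language as $\varphi$.
\end{example}

For substitutions of constant length, the assumption on the determinant can be dropped. By Example~\ref{ex:TM}, a power is then unavoidable.

\begin{theorem}\label{t:uniform}
Let $\varphi$ be an aperiodic primitive substitution of constant length. Then conditions (i), (ii) and (iii) of Theorem~\ref{t:hks} are equivalent. If $\L(\varphi)$ is not alternating, they hold if and only if some power of $\varphi$ is of class $P'$.
\end{theorem}

\begin{proof}
As above, it is enough to start from (ii). By Corollary~\ref{c:general} and Remark~\ref{r:onepoint}, there is a morphism $\sigma\in\{\varphi^k,\overline\varphi^{\,k}\}$ of constant length $q\geq3$ and an integer $t\geq0$ such that $\overline\sigma(x)=S^t\sigma(x)$ for all $x\in X$.

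We claim that $t<q$. Suppose that $t\geq q$. Fix $i$ with $0\leq i<q$ and write $i+t=mq+j$, where $m\geq1$ and $0\leq j<q$. Let $f(a)$ be the letter at position $i$ of $\overline\sigma(a)$, and $g(a)$ the letter at position $j$ of $\sigma(a)$. Then $f(x_0)=g(x_m)$ for all $x\in X$. Since $\L$ is closed under reversal, we also have $f(x_m)=g(x_0)$ for all $x\in X$. Consequently
\[
f(x_{2m})=g(x_m)=f(x_0)\qquad\text{for all }x\in X .
\]
So the restriction of $\overline\sigma(x)$ to $i+q\Z$ is periodic. This holds for each $i$, and hence $\overline\sigma(x)$ is a periodic point of $X$, a contradiction.

Since $t<q$, the word $w(x)$ in~\eqref{eq:cocycle} is a prefix of $\sigma(x_0)$ and a suffix of $\overline\sigma(x_{-1})$. It is therefore a vertex function, and $\varphi^k$ is $\Gamma$-conjugate to its mirror image. Proposition~\ref{p:classP} applies.
\end{proof}

\subsection{Irreducible substitutions and interval exchanges}

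For two large families, the alternating case cannot occur.

\begin{corollary}\label{c:irred}
Let $\varphi$ be an aperiodic primitive substitution such that none of $0$, $1$, $-1$ is an eigenvalue of $M_\varphi$. Then $\L(\varphi)$ is palindromic if and only if $\varphi$ is of class $P'$. This applies to every primitive substitution on at least two letters whose characteristic polynomial is irreducible over $\Q$.
\end{corollary}

\begin{proof}
Suppose that $\L$ is palindromic and alternating. Let $c$ be $1$ on $\A_0$ and $-1$ on $\A_1$. The function $h(x)=-c(x_0)/2$ satisfies~\eqref{eq:cob}. By Remark~\ref{r:closed}, $h\circ\varphi$ is a vertex function with values in $\{\pm\frac12\}$. By Lemma~\ref{l:two}, it equals $h$, $-h$ or a constant. Hence $Mc\in\{c,-c,0\}$, which is excluded. The first claim now follows from Theorem~\ref{t:hks}.

For the second claim, note that a periodic subshift has rational letter frequencies, which would give $M$ a rational eigenvalue.
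\end{proof}

The \textit{extension graph} of $u\in\L$ is the bipartite graph whose left vertices are the letters $a$ with $au\in\L$, whose right vertices are the letters $b$ with $ub\in\L$, and in which $a$ is joined to $b$ if $aub\in\L$. The language is \textit{dendric} if all these graphs are trees.

\begin{corollary}\label{c:dendric}
Let $\varphi$ be an aperiodic primitive substitution such that $\L(\varphi)$ is closed under reversal and all its extension graphs are connected. Then $\varphi$ is of class $P'$.
\end{corollary}

\begin{proof}
The vertices of $\Gamma$ are the components of the extension graph of the empty word. So $\Gamma$ has one vertex and $\L$ is not alternating. By Theorem~\ref{t:hks}, it remains to show that $\det M\neq0$.

Let $Mc=0$. For $y=S^j\varphi(x)$ as in Theorem~\ref{t:mosse}, let $h(y)$ be the sum of $c$ over the first $j$ letters of $\varphi(x_0)$. The sum of $c$ over each word $\varphi(a)$ is zero, so $h$ is a locally constant solution of~\eqref{eq:cob}. If $h(y)$ depends only on $y_{-r}\cdots y_{r-1}$, then the identity $h(y)=h(S^ry)-\sum_{0\leq i<r}c(y_i)$ shows that it depends only on $y_0\cdots y_{2r-1}$.

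Let $n\geq0$ be the least integer such that $h(y)$ depends only on $y_0\cdots y_{n-1}$. Suppose that $n\geq1$, and write $y_{-1}\cdots y_{n-1}=aub$ with letters $a$ and $b$. Then $h(y)$ is determined by $ub$. It is also determined by $au$, since $h(y)=h(S^{-1}y)+c(a)$. As the extension graph of $u$ is connected, $h(y)$ is determined by $u$. This contradicts the choice of $n$. So $h$ is constant and $c=0$.
\end{proof}

The language of a non-degenerate exchange of intervals is dendric~\cite{Bifix}. It is closed under reversal if the permutation is symmetric~\cite{BMP}. Languages of Arnoux--Rauzy words are also dendric and closed under reversal~\cite{Tree}. We obtain the following strengthening of~\cite[Theorem~10.3]{MPS}.

\begin{corollary}
Every primitive substitution fixing a word which codes a non-degenerate symmetric exchange of $k\geq2$ intervals is of class $P'$. The same holds for every primitive substitution fixing an Arnoux--Rauzy word.
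\end{corollary}

\subsection{Comments}

\begin{itemize}
\item
For $\det M\neq0$, palindromicity can be read from the words $\varphi(a)$. If $\Gamma$ has more than two vertices, then $\L$ is not palindromic, by Lemma~\ref{l:two}. Otherwise one has to solve~\eqref{eq:mirror} for $\sigma=\varphi$ or $\sigma=\overline\varphi$, and each $t$ gives at most one candidate. Only the values $t<4\max_a|\varphi(a)|$ have to be tried. Indeed, $w_\nu$ is a prefix of $\sigma(r)\sigma(r)\cdots$ for every closed path $r$ of length two based at $\nu$. For larger $t$, the theorem of Fine and Wilf would make all these words $\sigma(r)$ powers of one word, and $\sigma(x)$ would be periodic.

\item
The theorem of Labb\'e and Pelantov\'a~\cite{LP}, which includes the binary case, follows from Theorem~\ref{t:power}. Let $\varphi$ be marked. This means that it is conjugate to a morphism $\alpha$ whose images of letters begin with distinct letters, and to a morphism $\beta$ whose images of letters end with distinct letters. If $\L$ is closed under reversal, then $\overline\beta^{\,k}(x)=S^t\alpha^k(x)$ on $X$ for some $k$ and $t$. Since $X$ is infinite, it contains two points which agree at all negative positions and differ at $0$. Their images first differ at position $0$, both under $\alpha^k$ and under $\overline\beta^{\,k}$. Hence $t=0$ and $\alpha^k=\overline\beta^{\,k}$. So $\varphi^k$ is conjugate to its mirror image, and is of class $P'$ by~\cite[Proposition~10.2]{MPS}.

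\item
For a general singular substitution with language closed under reversal, Corollary~\ref{c:general} still gives relation~\eqref{eq:cocycle} between a power of $\varphi$ and its mirror image. What is lost is Lemma~\ref{l:cob}. Whenever $w$ can be shown to be a vertex function by other means, as in Theorem~\ref{t:uniform}, Proposition~\ref{p:classP} provides a morphism of class $P$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
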